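# A Short Proof of Homotopy Reconstruction via the Čech Complex and the Vietoris-Rips Complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Shin, Chazal, Rinaldo and Wasserman gave conditions under which the weighted Čech and Vietoris-Rips complexes of a noisy sample have the homotopy type of a target space of positive reach. We treat both complexes by one short argument, which writes down a homotopy equivalence and its inverse. The Čech theorem is proved at full strength, from weaker hypotheses. The Vietoris-Rips theorem is false as printed, and we give a counterexample. We prove the corrected theorem under a condition that is optimal as the dimension grows. This raises the admissible ratio of Hausdorff distance to reach from 0.078 to 0.138. We also give short proofs of their theorems on restricted balls and on offsets of sets of positive $\mu$-reach.

## 1 Introduction

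Much of topological data analysis concerns an unknown set $\mathbb X\subset\mathbb R^d$ that is observed only through a nearby point cloud $\mathcal X$. One builds a simplicial complex on $\mathcal X$ and asks whether it has the homotopy type of $\mathbb X$. The Čech complex records which balls around the data points have a common point. The cheaper Vietoris-Rips complex records only which pairs of balls meet.

For either complex, the radii must be large compared with the sampling error and small compared with the features of $\mathbb X$. The first guarantees for the Vietoris-Rips complex are due to Hausmann [Hau] and Latschev [Lat]. For the Čech complex, bounds in terms of the reach appear in [NSW, CL], bounds in terms of the $\mu$-reach in [CCL], and tight bounds for equal radii in [A+]. Quantitative results for the Vietoris-Rips complex appear in [ALS, Maj, OW]. The main theorems of Kim et al. [K, Theorems 19 and 20] cover both complexes, with noise and with radii that vary from point to point. Their proof combines a nerve theorem for restricted balls, interleavings, and an iterated subdivision controlled by a long series of estimates.

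In this paper, we replace that proof by two explicit maps. A point of $\mathbb X$ is sent to an average of the nearby data points. The barycenter of a simplex is sent to a common point of the balls around its vertices, and then projected to $\mathbb X$. One composition is homotopic to the identity because balls are convex, and the other because stars of simplices are cones. The only estimate on the projection is one application of Pythagoras' theorem. The complete argument occupies Appendices A and D.1.

We recover [K, Theorem 19] in full, as well as the two supporting results [K, Theorems 9 and 12]. **We do not prove [K, Theorem 20] as printed, because it is false** (Example 12). One of its hypotheses is evaluated at $r_{\max}$, whereas its proof needs that hypothesis at $\sqrt{2d/(d+1)}\,r_{\max}$. We prove the theorem with this correction and with its second inequality deleted. Section 6 compares our proofs and constants with earlier ones.

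## 2 Background

Throughout, $\mathbb X\subset\mathbb R^d$ is nonempty and closed, and $d_{\mathbb X}$ is the distance to it. We write $\mathbb B(x,r)$ for the open ball, $\mathbb X^r=\{d_{\mathbb X}<r\}$ for the open offset, and $d_H$ for the Hausdorff distance.

### 2.1 Simplicial complexes and the carrier lemma

Let $r=(r_x)_{x\in\mathcal X}$ be positive radii. A finite set $\sigma\subset\mathcal X$ is a simplex of

- $\text{Čech}(\mathcal X,r)$ if $\bigcap_{x\in\sigma}\mathbb B(x,r_x)\neq\emptyset$;
- $\text{Rips}(\mathcal X,r)$ if $\|x-y\|<r_x+r_y$ for all $x,y\in\sigma$.

We identify a complex with its geometric realization. The simplices of the barycentric subdivision of a complex $K$ correspond to chains $\sigma_0\subset\dots\subset\sigma_k$ of nonempty simplices. The *closed star* of $\sigma\in K$ is $\{\sigma':\sigma\cup\sigma'\in K\}$. It is a cone, hence contractible.

The next lemma is standard. It is proved by extending a homotopy one skeleton at a time.

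**Lemma 1 (Carrier lemma [Bj, Lemma 10.1]).** *To each simplex $s$ of a complex $L$ assign a contractible subspace $C(s)$ of a space $T$, so that $s\subset s'$ implies $C(s)\subset C(s')$. Then any two maps $L\to T$ that send each $s$ into $C(s)$ are homotopic.*

### 2.2 The reach

The *reach* of $\mathbb X$ is the supremum of the $\tau$ such that every $u\in\mathbb X^\tau$ has a unique nearest point $\pi(u)\in\mathbb X$.

**Theorem 2 (Federer [Fed, 4.8 and 4.18]).** *Let $0<\tau<\infty$.*

1. *If $\mathbb X$ has reach at least $\tau$, then $\pi$ is continuous on $\mathbb X^\tau$. Moreover, if $u\in\mathbb X^\tau\setminus\mathbb X$, $p=\pi(u)$ and $n=(u-p)/\|u-p\|$, then $d_{\mathbb X}(p+\tau n)=\tau$.*
2. *A closed set $C$ has reach at least $\tau$ if and only if, for all $a,b\in C$, the vector $b-a$ is within $\|b-a\|^2/(2\tau)$ of the tangent cone of $C$ at $a$.*

Part 2 is used only for Corollary 5.

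For $x\notin\mathbb X$, let $\Gamma(x)$ be the set of nearest points of $x$ in $\mathbb X$, and let $\Theta(x)$ be the center of the smallest ball containing $\Gamma(x)$. For $\mu\in(0,1]$, the *$\mu$-reach* $\tau^\mu$ of [CCL] is the infimum of $d_{\mathbb X}(x)$ over all $x\notin\mathbb X$ with $\|x-\Theta(x)\|<\mu\,d_{\mathbb X}(x)$. The $1$-reach is the reach.

## 3 The nerve theorem for sets of positive reach

The first supporting result is [K, Theorem 9]. Our reconstruction theorems do not depend on it.

**Theorem 3.** *Let $\mathbb X$ have reach at least $\tau>0$, let $\mathcal X\subset\mathbb R^d$, and suppose $r_x^2\le\tau^2+(\tau-d_{\mathbb X}(x))^2$ for all $x\in\mathcal X$. Then every nonempty intersection of restricted balls $\mathbb X\cap\mathbb B(x,r_x)$ is contractible.*

By the nerve theorem [Hat, Corollary 4G.3], the nerve of these restricted balls is therefore homotopy equivalent to their union.

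## 4 Deformation retraction under positive $\mu$-reach

The second supporting result is [K, Theorem 12].

**Theorem 4.** *If $0<r\le\tau^\mu$, then $\mathbb X^r$ deformation retracts to $\mathbb X$.*

As in [K], it lets us pass from positive $\mu$-reach to positive reach through the double offset of [CCLT].

**Corollary 5.** *If $0<t<\mu s$ and $s<\tau^\mu$, then $\mathbb Y=(((\mathbb X^s)^\complement)^t)^\complement$ has reach at least $t$ and is homotopy equivalent to $\mathbb X$.*

## 5 Homotopy reconstruction via the Čech complex and the Vietoris-Rips complex

In this section, $\mathbb X$ has reach at least $\tau\in(0,\infty)$, and $\mathcal X\subset\mathbb R^d$ is closed and discrete. For some $0\le\epsilon<\tau$ and $\delta>0$, we assume
$$d_{\mathbb X}(x)\le\epsilon\ \text{ for all }x\in\mathcal X,\qquad \mathbb X\subset\bigcup_{x\in\mathcal X}\mathbb B(x,\delta).$$
Thus for $p\in\mathbb X$ the set $N(p):=\mathcal X\cap\mathbb B(p,\delta)$ is finite and nonempty. Let $r_{\min}$ and $r_{\max}$ be the infimum and supremum of the radii, and put
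$$c:=\sqrt{\frac{2d}{d+1}},\qquad h(t):=\tau-\sqrt{(\tau-\epsilon)^2-t^2},\qquad \varphi(t):=\sqrt{t^2+h(t)^2}.$$
The functions $h$ and $\varphi$ are nonnegative and increasing on $[0,\tau-\epsilon]$.

We first record the weighted form of Jung's theorem [K, Lemma 16], which we reprove below.

**Lemma 6.** $\text{Rips}(\mathcal X,r)\subset\text{Čech}(\mathcal X,cr)$.

The next lemma contains all the topology that we need.

**Lemma 7.** *Let $K$ be a simplicial complex with vertex set $\mathcal X$, and let $\delta\le t_x\le\tau-\epsilon$ for all $x\in\mathcal X$. Write $B_\sigma:=\bigcap_{x\in\sigma}\mathbb B(x,t_x)$. Suppose that for every nonempty $\sigma\in K$,*

- *(a) $B_\sigma\ne\emptyset$, and*
- *(b) $\sigma\cup N(\pi(u))\in K$ for all $u\in B_\sigma$.*

*Then $K$ is homotopy equivalent to $\mathbb X$.*

Taking $t_x=r_x$ and $t_x=cr_x$ gives the two main theorems.

**Theorem 8.** *If $r_{\max}\le\tau-\epsilon$ and*
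$$h(r_{\max})+\delta\le r_{\min},\tag{1}$$
*then $\text{Čech}(\mathcal X,r)$ is homotopy equivalent to $\mathbb X$.*

**Theorem 9.** *If $c\,r_{\max}\le\tau-\epsilon$ and*
$$\varphi(c\,r_x)+\delta\le r_x+r_{\min}\quad\text{for all }x\in\mathcal X,\tag{2}$$
*then $\text{Rips}(\mathcal X,r)$ is homotopy equivalent to $\mathbb X$.*

By Corollary 5, both theorems also recover the homotopy type of a set of positive $\mu$-reach from a sample of its double offset $\mathbb Y$, with $t$ in place of $\tau$.

### 5.1 Conditions for homotopy reconstruction

We now compare (1) and (2) with the hypotheses in [K]. Rescale so that $\tau=1$, and put $a=1-\epsilon$ and $W(t)=\sqrt{a^2-t^2}$. Then $h=1-W$ and $\varphi^2=1+a^2-2W$.

The Čech theorem [K, Theorem 19] assumes $r_{\max}\le a$ and two inequalities. With $W=W(r_{\max})$, the first inequality is
$$\delta+\sqrt{1-W^2-l^2-Q\Big(\frac1{\sqrt{1-\gamma}}-1\Big)}\le r_{\min},\tag{3}$$
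where
$$l=\tfrac12(r_{\min}-1+W-\delta),\qquad Q=W^2+l^2+(W-l)^2,\qquad \gamma=\min\{\delta^2+1-a^2,\ 1-Q/2\}.$$
Here $l$ and $\gamma$ are the quantities $\tilde l$ and $\tilde r_{\delta,c}^2$ of [K], and we have substituted $1-\epsilon_{\tilde l}=W-l$. The exponent of $\tilde r_{\delta,c}^2$ is dropped once in the printed statement, but is present in its proof and in [K, Section 5.1].

The Vietoris-Rips theorem [K, Theorem 20] assumes $c\,r_{\max}\le a$ and
$$G(r_{\max})+2\delta\le2r_{\min},\qquad \frac c2\big(G(r'')+2\delta\big)\le r'',\tag{4}$$
where
$$G(t)^2=2-\frac{2W(t)}{M(t)},\qquad M(t)^2=\max\{a^2-\delta^2,\ W(t)\},\qquad (r'')^2=a^2-\tfrac14(1+a^2-r_{\min}^2)^2.$$
To obtain this form, substitute $\tilde r_b^2(t)=2-2W(t)$ and $1-\tilde r_{\delta,b}^2(t)=M(t)^2$ in [K].

The proof in [K] needs $G(t)+2\delta\le 2r_{\min}$ when $t$ is the radius of the smallest ball enclosing a simplex. In a Vietoris-Rips complex this radius can approach $c\,r_{\max}$. The hypothesis required there is therefore
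$$G(c\,r_{\max})+2\delta\le2r_{\min}.\tag{5}$$

**Corollary 10.** *Condition (3) implies (1), and condition (5) implies (2). Hence [K, Theorem 19] holds, and [K, Theorem 20] holds with (5) in place of (4). Neither theorem needs its second inequality.*

The next proposition shows that (2) cannot be weakened uniformly in the dimension. Note that $c$ increases to $\sqrt2$ as $d\to\infty$.

**Proposition 11.** *Let $\tau=1$ and $0<t_0\le t\le a/\sqrt2$, and suppose $\varphi(\sqrt2\,t)+\delta>t+t_0$. For all large $d$, there are a compact set $\mathbb X\subset\mathbb R^d$ of reach $1$, a finite sample $\mathcal X$ with parameters $\epsilon,\delta$, and radii in $\{t_0,t\}$, such that $\text{Rips}(\mathcal X,r)$ is not homotopy equivalent to $\mathbb X$.*

**Example 12.** Take $\epsilon=0$, $\delta=1/10$, and all radii equal to $1/\sqrt2$. Then $c\,r_{\max}\le1$. Also $G^2\le2-2W$, because $M\le1$. This gives $G(r_{\max})<1$, so the first inequality of (4) holds. Next, $r''=\sqrt7/4$ and $W(r'')=3/4$, so
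$$\frac c2\big(G(r'')+2\delta\big)\le\frac1{\sqrt2}\Big(\frac1{\sqrt2}+\frac15\Big)<0.65<r''.$$
Thus the hypotheses of [K, Theorem 20] hold in every dimension. However, $\varphi(1)+\delta=\sqrt2+\delta$ exceeds twice the radius, so by Proposition 11 the conclusion fails for large $d$.

## 6 Discussion and Conclusion

First, we compare proofs. For the Čech complex with equal radii, the shortest proof we know is that of [A+]. It retracts the union of balls along normal segments and then applies the nerve theorem. The Pythagorean estimate in Lemma 13 is theirs, and it has precursors in [NSW, CL]. In that case (1) is also their condition, and our proof is of similar length. We do not need the nerve theorem, and the same argument handles varying radii and the Vietoris-Rips complex.

The main simplification is for the Vietoris-Rips complex. The proof in [ALS] collapses it to a Čech complex, which must then be analyzed separately. The proof in [K] subdivides repeatedly until the simplices lie in a restricted Čech complex. The proof in [Maj], for manifolds, combines the theorems of Hausmann and Whitehead with a lifting of homotopy classes. Lemma 7 requires none of these steps.

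Several of its ingredients are familiar. Centers of simplices are used as images of barycenters in [K, Maj, OW], and an affine map followed by $\pi$ is used in [AM]. The carrier argument follows the usual proofs of the nerve and fiber theorems [Bj]; see [Vir] for a related treatment of Vietoris-Rips complexes. What we add is the use of the closed star of the least simplex of a chain as the carrier in this problem. With that choice, the new simplices never have to be smaller than the old ones, so no iteration is needed.

Second, we compare constants, for equal radii and uniformly in $d$. The table lists bounds on $d_H(\mathbb X,\mathcal X)/\tau$ below which a suitable radius exists.

| Sample | Čech, [K] | Theorem 8 | Rips, as stated in [K] | Theorem 9 |
|---|---|---|---|---|
| general ($\epsilon=\delta$) | 0.0159 | $3-\sqrt8$ | 0.0785 | 0.138 |
| noiseless ($\epsilon=0$) | 0.0299 | $\sqrt2-1$ | 0.1117 | 0.238 |
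| dense ($\delta\to0$) | 0.0344 | $1-1/\sqrt2$ | 0.0771 | $1-1/\sqrt2$ |

The constants for Theorem 8 come from $r=(\tau-\epsilon)/\sqrt2$, and are those of [A+]. For Theorem 9, take $\tau=1$ and check $\varphi(\sqrt2\,r)+\delta\le2r$ at $r=0.44$, at $r=0.54$, and at $r^2=a^2/2-1/8$, respectively. The bound in [ALS] for general samples is about $0.034$.

Finally, for radii at most $(\tau-\epsilon)/\sqrt2$, Theorem 9 and Proposition 11 determine exactly which parameters guarantee reconstruction in every dimension. In a fixed low dimension, (4) may still suffice for some parameters that violate (2). We do not decide those cases.

## A Projection on a set of positive reach

We use the notation of Section 5. The bound in part (i) below appears in another form in [K, Appendix B].

**Lemma 13.** *Let $x\in\mathcal X$, $0<t\le\tau-\epsilon$ and $u\in\mathbb B(x,t)$, and put $p=\pi(u)$. Then*

- *(i) $\|x-p\|<\varphi(t)$;*
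- *(ii) every point $v$ of the segment $[p,u]$ with $\|v-p\|\ge h(t)$ lies in $\mathbb B(x,t)$.*

*Proof.* Since $d_{\mathbb X}(u)<\epsilon+t\le\tau$, the point $p$ is defined. Both claims are trivial if $u=p$. Otherwise let $n=(u-p)/\|u-p\|$ and $z=p+\tau n$. Theorem 2 gives $\|x-z\|\ge\tau-\epsilon\ge t>\|x-u\|$.

Write $x=p+kn+w$ with $w\perp n$, so that $\|w\|\le\|x-u\|<t$. The distance from $x$ to $p+sn$ increases with $|s-k|$. As $u$ lies between $p$ and $z$ and is closer to $x$ than $z$ is, we have $k<\tau$. By Pythagoras,
$$\tau-k=\sqrt{\|x-z\|^2-\|w\|^2}>\sqrt{(\tau-\epsilon)^2-t^2},$$
that is, $k<h(t)$. So the distance to $x$ increases from $v$ to $u$, which proves (ii).

If $k\le0$, then $\|x-p\|\le\|x-u\|<t$. If $k>0$, then $\|x-p\|^2=\|w\|^2+k^2<t^2+h(t)^2$. This proves (i). ∎

## B Proofs for Section 3

As in [K], we contract the intersection along projected segments. A single affine function shows that they stay inside each ball.

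*Proof of Theorem 3.* Let $y_0,y_1\in\mathbb X\cap\mathbb B(x,r_x)$ and $u\in[y_0,y_1]$. From $d_{\mathbb X}(x)<r_x$ and the bound on $r_x$ we get $d_{\mathbb X}(x)<\tau$. For any $z$ with $d_{\mathbb X}(z)\ge\tau$, the function
$$A_z(y):=\big(\|y-x\|^2-r_x^2\big)-\big(\|y-z\|^2-\tau^2\big)$$
is affine in $y$. It is negative at $y_0$ and $y_1$, hence at $u$. On the other hand,
$$A_z(z)\ge(\tau-d_{\mathbb X}(x))^2+\tau^2-r_x^2\ge0.$$
So $u\neq z$ for every such $z$, and $p=\pi(u)$ is defined.

We claim that $p\in\mathbb B(x,r_x)$. This is clear if $u=p$. Otherwise take $z=p+\tau n$ as in Theorem 2. Since $u$ lies between $p$ and $z$, and $A_z(u)<0\le A_z(z)$, we get $\|p-x\|^2-r_x^2=A_z(p)<0$.

Hence $(y,s)\mapsto\pi((1-s)y+sy_0)$ contracts any intersection of restricted balls that contains $y_0$. ∎

## C Proofs for Section 4

We use a pseudo-gradient flow, as in [Gr, K, CC]. We slow it down near $\mathbb X$, so that it exists for all time and converges uniformly.

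Suppose $0<d_{\mathbb X}(x)<\tau^\mu$, and let $v_x$ be the unit vector in the direction of $x-\Theta$, where $\Theta=\Theta(x)$. Then
$$\langle x-q,v_x\rangle\ge\|x-\Theta\|\ge\mu\,d_{\mathbb X}(x)\quad\text{for all }q\in\Gamma(x).\tag{6}$$
Indeed, $2\langle x-q,x-\Theta\rangle=d_{\mathbb X}(x)^2+\|x-\Theta\|^2-\|q-\Theta\|^2$ is least at the points of $\Gamma(x)$ farthest from $\Theta$. The center $\Theta$ is a convex combination of those points, so averaging shows that the least value is $2\|x-\Theta\|^2$.

*Proof of Theorem 4.* Limits of nearest points are nearest points. So by (6), for all $y$ near $x$ and all $q\in\Gamma(y)$ we have $\langle y-q,v_x\rangle\ge\frac\mu2d_{\mathbb X}(y)$. A partition of unity gives a smooth field $V$ on $\mathbb X^r\setminus\mathbb X$ with $\|V\|\le1$ and $\langle y-q,V(y)\rangle\ge\frac\mu2d_{\mathbb X}(y)$ for all $q\in\Gamma(y)$.

Let $\psi_t$ be the flow of the locally Lipschitz field $-d_{\mathbb X}V$. Compare $d_{\mathbb X}$ with the distance to a current nearest point. This shows that, along the flow, the upper right derivative of $d_{\mathbb X}$ is at most $-\frac\mu2d_{\mathbb X}$. The speed is at most $d_{\mathbb X}$. Therefore
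$$e^{-t}d_{\mathbb X}(y)\le d_{\mathbb X}(\psi_t y)\le e^{-\mu t/2}d_{\mathbb X}(y).$$
So the flow exists for all $t\ge0$, and
$$\|\psi_{t'}y-\psi_ty\|\le\tfrac2\mu e^{-\mu t/2}d_{\mathbb X}(y)\quad\text{for }t'\ge t.$$
The case $t=0$ shows that the flow extends continuously by the identity on $\mathbb X$. As $t\to\infty$, the maps $\psi_t$ converge uniformly to a map into $\mathbb X$. Thus $(\psi_t)_{t\in[0,\infty]}$ is a deformation retraction. ∎

*Proof of Corollary 5.* Let $C=\{d_{\mathbb X}\ge s\}$. If $C$ is empty, then $\mathbb Y=\mathbb X^s=\mathbb R^d$ and Theorem 4 suffices. Otherwise we first show that $C$ has reach at least $\mu s$, which is [CCLT, Theorem 4.1].

Let $a\in\partial C$, $b\in C$ and $q\in\Gamma(a)$. From $\|b-q\|\ge s=\|a-q\|$ we get $\langle b-a,a-q\rangle\ge-\|b-a\|^2/2$. Take any $\lambda>\|b-a\|^2/(2\mu s)$ and put $w=b-a+\lambda v_a$. By (6), $\langle w,a-q\rangle>0$ for all $q\in\Gamma(a)$.

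For small $\eta>0$, the same inequality holds for all $q\in\Gamma(a+\eta w)$, and then $\|a+\eta w-q\|>\|a-q\|\ge s$. So $w$ is tangent to $C$ at $a$. Part 2 of Theorem 2 gives the claim.

Applying the claim to $C$, with $\mu=1$, shows that $\mathbb Y=\{d_C\ge t\}$ has reach at least $t$. By part 1 of Theorem 2, we can push each point with $0<d_C<t$ along its normal ray to distance $t$ from $C$. This is a deformation retraction of $\mathbb X^s=\{d_C>0\}$ to $\mathbb Y$. Now apply Theorem 4. ∎

## D Proofs for Section 5

### D.1 The reconstruction theorems

We begin with Lemma 6, following the argument of [dSG, K].

*Proof of Lemma 6.* Let $\sigma\in\text{Rips}(\mathcal X,r)$, and let $u$ minimize $\max_{x\in\sigma}\|x-u\|/r_x$, with value $\lambda$. We must show $\lambda<c$, so assume $\lambda>0$.

Consider the unit vectors from $u$ to the vertices that attain the maximum. Their convex hull contains $0$, since otherwise moving $u$ would decrease the maximum. By Carathéodory's theorem, at most $d+1$ of them satisfy $\sum_i\alpha_in_i=0$ with all $\alpha_i>0$. Let $\alpha_0$ be the largest coefficient. Taking the inner product with $n_0$ shows that $\langle n_0,n_i\rangle\le-1/d$ for some $i$. For the corresponding vertices $x$ and $y$,
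$$(r_x+r_y)^2>\|x-y\|^2\ge\lambda^2\Big(r_x^2+r_y^2+\frac2dr_xr_y\Big)\ge\frac{\lambda^2}{c^2}(r_x+r_y)^2.\qquad∎$$

*Proof of Lemma 7.* For $p\in\mathbb X$, applying (b) to a vertex $x\in N(p)$ and $u=p$ gives $N(p)\in K$. Define $f:\mathbb X\to K$ by giving $f(p)$ barycentric coordinates proportional to $\max\{\delta-\|p-y\|,0\}$, for $y\in\mathcal X$. This map is continuous, and $f(p)$ lies in the simplex $N(p)$.

Using (a), choose $b_\sigma\in B_\sigma$ for each nonempty $\sigma\in K$. Let $\ell:K\to\mathbb R^d$ send the barycenter of $\sigma$ to $b_\sigma$ and be affine on each simplex of the barycentric subdivision. Since balls are convex,
$$\ell\text{ maps the simplex of a chain }\sigma_0\subset\dots\subset\sigma_k\text{ into }B_{\sigma_0}.\tag{7}$$
Every ball $\mathbb B(x,t_x)$ lies in $\mathbb X^\tau$, so $g:=\pi\circ\ell:K\to\mathbb X$ is defined and continuous.

*The map $g\circ f$ is homotopic to the identity.* The point $f(p)$ lies in the simplex of a chain with $\sigma_0\subset N(p)$. For $x\in\sigma_0$, the ball $\mathbb B(x,t_x)$ contains $p$ because $\delta\le t_x$, and it contains $\ell(f(p))$ by (7). Hence $\pi\big((1-s)p+s\,\ell(f(p))\big)$, for $s\in[0,1]$, is a well-defined homotopy.

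*The map $f\circ g$ is homotopic to the identity.* Assign to each chain $\sigma_0\subset\dots\subset\sigma_k$ the closed star of $\sigma_0$ in $K$. This star is contractible, and it can only grow when the chain is enlarged. If $w$ lies in the simplex of the chain, then $w$ lies in $\sigma_k$, which belongs to the star. Also $f(g(w))$ lies in $N(\pi(\ell(w)))$, which belongs to the star by (7) and (b). Lemma 1 now applies. ∎

*Proof of Theorem 8.* Apply Lemma 7 with $t_x=r_x$. Condition (1) gives $\delta\le r_{\min}$, and (a) is the definition of the Čech complex.

For (b), let $u\in B_\sigma$ and $p=\pi(u)$. Let $v$ be the point of $[p,u]$ at distance $\min\{\|u-p\|,h(r_{\max})\}$ from $p$. Either $v=u$ or Lemma 13(ii) applies, so $v\in B_\sigma$. For $y\in N(p)$, we have $\|v-y\|<h(r_{\max})+\delta\le r_y$. So $v$ lies in the balls of all the vertices of $\sigma\cup N(p)$. ∎

*Proof of Theorem 9.* Apply Lemma 7 with $t_x=cr_x$. Since $\varphi(cr_x)\ge r_x$, condition (2) gives $\delta\le r_{\min}$. Condition (a) is Lemma 6.

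For (b), let $u\in B_\sigma$ and $p=\pi(u)$. For $x\in\sigma$ and $y,y'\in N(p)$, Lemma 13(i) and (2) give
$$\|x-y\|<\varphi(cr_x)+\delta\le r_x+r_y,\qquad\|y-y'\|<2\delta\le r_y+r_{y'}.\qquad∎$$

### D.2 Comparison of the hypotheses and optimality

*Proof of Corollary 10.* Condition (1) says exactly that $l\ge0$. Suppose $l<0$. Then $W^2+l^2\le(W-l)^2$, so $Q\le2(W-l)^2$. Since $1-\gamma\ge Q/2$, the radicand in (3) satisfies
$$1+(W-l)^2-\frac Q{\sqrt{1-\gamma}}\ \ge\ 1+(W-l)^2-\sqrt{2Q}\ \ge\ (1-W+l)^2.$$
The left side of (3) is then at least $\delta+1-W+l=r_{\min}-l>r_{\min}$. So (3) implies (1).

Next, $W\le M^2$ and $M\le1$ give
$$\varphi^2-G^2=a^2-1+\frac{2W(1-M)}M\le a^2-1+2M(1-M)\le a^2-M^2\le\delta^2.$$
Hence $\varphi\le G+\delta$. Under (5), therefore,
$$\varphi(cr_x)+\delta\le G(c\,r_{\max})+2\delta\le2r_{\min}\le r_x+r_{\min}.\qquad∎$$

For Proposition 11, we detect homology by a cross-polytope with a maximal face. This is a standard device; see for example [AV].

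*Proof of Proposition 11.* Let $d=k+1\ge3$, with orthonormal basis $e_0,\dots,e_k$. Let $\mathbb X=\{p:1\le\|p\|\le3\}$, which has reach $1$ and is homotopy equivalent to $S^k$. For $s\in[t,\sqrt2\,t)$, give radius $t$ to the points
$$x_i^\pm=W(s)\,e_0\pm s\,e_i,\qquad 1\le i\le k.$$
They have norm $a$, so they are at distance $\epsilon$ from $\mathbb X$. Opposite points are at distance $2s\ge2t$, and all other pairs are at distance $\sqrt2\,s<2t$. So in the Vietoris-Rips complex they span the boundary of a $k$-dimensional cross-polytope, with facet $\sigma=\{x_1^+,\dots,x_k^+\}$.

The centroid $b$ of $\sigma$ satisfies $\|b\|^2=W(s)^2+s^2/k<a^2$. For $p\in\mathbb X$, averaging over $i$ gives
$$\max_i\|p-x_i^+\|^2\ge\|p\|^2+a^2-2\|p\|\|b\|\ge1+a^2-2\|b\|=:m^2>0.$$
As $s\to\sqrt2\,t$ and $k\to\infty$, we have $m\to\varphi(\sqrt2\,t)$. So we can fix $s$ such that $m+\delta>t+t_0$ for all large $k$.

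Let $Y=\mathbb X\setminus\bigcap_i\mathbb B(x_i^+,t+t_0)$. We claim that every $p\in\mathbb X$ is at distance less than $\delta$ from $Y$. If $p\notin Y$, let $x$ be a vertex of $\sigma$ farthest from $p$. Move $p$ directly away from $x$ until its distance to $x$ is $t+t_0$. The displacement is at most $t+t_0-m<\delta$. The norm does not decrease, because $\langle p,p-x\rangle\ge0$, and it ends at most at $a+t+t_0<3$. So the new point lies in $Y$.

By compactness, finitely many $\delta$-balls centered in $Y$ cover $\mathbb X$. Let $\mathcal X$ consist of their centers and the points $x_i^\pm$, and give radius $t_0$ to each new point. No vertex outside $\sigma$ is adjacent to all of $\sigma$, so $\sigma$ is a maximal simplex.

The sum of the facets of the cross-polytope is a $(k-1)$-cycle modulo $2$. It contains the maximal simplex $\sigma$, so it is not a boundary. Hence $H_{k-1}(\text{Rips}(\mathcal X,r);\mathbb Z/2)\ne0$, whereas $H_{k-1}(S^k;\mathbb Z/2)=0$. ∎
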